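\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\HH}{\mathbb{H}}
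\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lra}[1]{\langle #1\rangle}

\title[$\mathbb A^1$-Euler numbers without orientations]{$\mathbb A^1$-Euler numbers without orientations: coherent duality, logarithmic forms and bitangents of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Poincar\'e--Hopf formula, valued in bilinear forms, for vector bundles that need not be relatively orientable, on proper Cohen--Macaulay schemes over any field. The sum of the local indices of a section is the Witt class of the middle cohomology of an explicit sheaf, which sees the section only where the orientation degenerates. The smooth oriented case is a theorem of Bachmann and Wickelgren. We also determine how much of the sum is independent of the section. As applications, we count the zeros of logarithmic $1$-forms and the bitangents of a plane curve relative to a line. The second count answers a question of Blomme.
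\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A relative orientation of a vector bundle attaches to each isolated zero of a section a local index in the Grothendieck--Witt ring $\GW(k)$ of the ground field \cite{KW}. On a smooth proper scheme, Bachmann and Wickelgren \cite[Theorem 1.1]{BW} identify the sum of these indices with a form on coherent cohomology that does not involve the section. Many bundles of enumerative geometry have no relative orientation, among them the one that counts the $28$ bitangents of a plane quartic. Larson and Vogt \cite{LV} observed that such a bundle can still be oriented away from a divisor, and that the sum of the indices then varies with the section. We compute this sum.

Let $k$ be a field of any characteristic. Let $X$ be a proper Cohen--Macaulay $k$-scheme of pure dimension $n$, with dualizing sheaf $\omega$ and trace $\eta\colon H^n(X,\omega)\to k$. Let $V$ be a vector bundle of rank $n$. By a \emph{weak orientation} of $V$ we mean a line bundle $L$ and a map
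\[ \rho\colon L^{\otimes 2}\to \omega\otimes\det V \]
that is an isomorphism on a dense open subset. It embeds $L$ in $L'=\omega\otimes\det V\otimes L^{-1}$. The \emph{degeneracy locus} $D\subset X$ is the subscheme defined by the annihilator of $L'/L$. If $X$ is Gorenstein, then $D$ is an effective Cartier divisor and $L'=L(D)$.

On a smooth $X$ every $V$ has a weak orientation: write $\omega\otimes\det V=\cO(D_1-D_2)$ with $D_1,D_2$ effective, and take $L=\cO(-D_2)$. In this case we recover the notion of \cite[Definition 2.2]{LV}.

Let $\sigma$ be a section of $V$, let $\iota$ be contraction with $\sigma$, and put $m=\lfloor n/2\rfloor$. Consider the subsheaf
\[ \cC_m=\wedge^mV^*\otimes L+\iota(\wedge^{m+1}V^*\otimes L')\ \subset\ \wedge^mV^*\otimes L'. \]
Write $\omega_\rat$ for the sheaf of rational sections of $\omega$. We define a sheaf $\cE$ with a pairing as follows.
\begin{itemize}
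\item If $n=2m$, then $\cE=\cC_m$, with the wedge product $\cE\otimes\cE\to\omega$.
\item If $n=2m+1$, then $\cE=\cC_m/(\wedge^mV^*\otimes L)$, with the pairing $\cE\otimes\cE\to\omega_\rat/\omega$ given by $(\iota x,y)\mapsto x\wedge y$.
\end{itemize}
Cup product and $\eta$ give a symmetric bilinear form on $H^m(X,\cE)$; for odd $n$ one passes through the boundary map $H^{n-1}(X,\omega_\rat/\omega)\to H^n(X,\omega)$. The sheaf $\cE$ and its pairing depend on $\sigma$ only through $\sigma|_D$. We denote the class of the form, modulo its radical, by
\[ n^\GS(V,\rho,\sigma|_D)=[H^m(X,\cE)]\in\W(k). \]

On the other side, each connected component of the zero scheme $Z$ of $\sigma$ has a local index (see \S\ref{subsec:local}). At an isolated zero in the smooth locus of $X\setminus D$ it is the Scheja--Storch form used in \cite{KW,BW}. Let $n^\PH(V,\rho,\sigma)\in\W(k)$ be the sum of the local indices.

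\begin{theorem}[see \S\ref{subsec:proof}]\label{thm:main}
Let $X$ be a proper Cohen--Macaulay scheme of pure dimension $n$ over a field, and let $V$ be a vector bundle of rank $n$ with a weak orientation $\rho$. Let $\sigma$ be a section with isolated zeros, or more generally with $\dim(Z\cap D)\le n/2$. Then
\[ n^\PH(V,\rho,\sigma)=n^\GS(V,\rho,\sigma|_D)\in\W(k). \]
Consequently, two such sections that agree on $D$ have the same sum of indices.
\end{theorem}

If the zeros are isolated and avoid $D$, the local forms are non-degenerate of total rank $\deg c_n(V)$. Rank and Witt class determine an element of $\GW(k)$, so the theorem then computes the sum in $\GW(k)$.

\begin{remark}
If $D=\emptyset$, then $\cE=\wedge^{n/2}V^*\otimes L$ for even $n$ and $\cE=0$ for odd $n$. The other terms of the coherent duality Euler number of \cite{BW} are hyperbolic. Thus \cite[Theorem 1.1]{BW} is the case where $X$ is smooth, $D$ is empty and $Z$ is finite. Non-isolated zeros of sections of oriented bundles are studied in \cite{BW2}.

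For non-orientable bundles, Larson and Vogt show that the real signed count is constant on chambers in the space of sections \cite[\S2]{LV}. McKean \cite{McK} uses their orientations for B\'ezout's theorem, and Chachay \cite{Cha} shows for lines on certain del Pezzo surfaces that the Chow--Witt Euler class gives no enrichment. We know of no earlier formula for the sum of the indices for a general bundle.
\end{remark}

\subsection{Sketch proof and complements}
The proof has three steps.
\begin{enumerate}
\item As in \cite{BW}, the sum of the indices is the form on the hypercohomology of the Koszul complex $K\otimes L$. When $D\neq\emptyset$, the terms of this complex are not dual to one another.
\item We enlarge it inside $K\otimes L'$, by allowing poles in the degrees above $m$ and adjoining their boundaries. This preserves the Witt class.
\item The larger complex has a filtration whose graded pieces cancel in pairs by Serre duality, except for the middle one, which is $\cE$.
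\end{enumerate}
The cancellation in (3) extends \cite[Proposition 2.3]{BW}. For polynomial vector fields over $\RR$, the idea goes back to Petrovsky, Oleinik and Khovanskii; see \cite{Kho}. Forms on the middle syzygies of a Koszul complex appear in work of Balmer and Gille \cite{BG}.

Because $X$ may be singular, properness can always be arranged, in every characteristic: any sum of finitely many local indices on a smooth separated variety is computed by Theorem \ref{thm:main} on a suitable compactification (Proposition \ref{prop:compactify}).

The dependence on $\sigma|_D$ cannot be removed, and we can say exactly how large it is. Let $J_D\subset\W(k)$ be the subgroup generated by the classes $\tr_{k(x)/k}(\lra a-\lra b)$, for closed points $x\in D$ and $a,b\in k(x)^\times$.

\begin{theorem}[see \S\ref{sec:sharp}]\label{thm:sharp}
Let $k$ be perfect of characteristic $\ne2$, let $X$ be smooth and projective of pure dimension $n\ge1$, and let $D\subset X$ be a smooth divisor. Let $(V,\rho)$ range over the weakly oriented bundles with degeneracy locus $D$, and $\sigma,\sigma'$ over their sections with finitely many zeros, none on $D$. Then the differences $n^\PH(V,\rho,\sigma)-n^\PH(V,\rho,\sigma')$ generate precisely $J_D$.
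\end{theorem}

So $\W(k)/J_D$ is the largest quotient in which all these bundles have an Euler number independent of the section. If $D$ has a rational point, only the rank survives. If $k=\RR$ and $D(\RR)=\emptyset$, nothing is lost.

\subsection{Applications}
For $Y$ smooth and proper, write $\chi(Y)\in\W(k)$ for the Euler number $n^\GS$ of the canonically oriented tangent bundle. It vanishes in odd dimension, and in dimension $0$ it is the trace form $\Tr_Y$. In characteristic $\neq 2$ it is the Witt class of the motivic Euler characteristic \cite{LR}.

Let $X$ be smooth and proper of pure dimension $n\geq 1$, and let $D=\sum D_i$ be a divisor with simple normal crossings, so that each $D_I=\bigcap_{i\in I}D_i$ is smooth of codimension $|I|$. We set $D_\emptyset=X$. The bundle $\Omega^1_X(\log D)$ has the canonical weak orientation $\rho\colon\omega^{\otimes2}\to\omega\otimes\omega(D)$.

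\begin{theorem}[see \S\ref{sec:log}]\label{thm:log}
Let $\alpha$ be a global section of $\Omega_X^1(\log D)$ with residue $u_i\in k^\times$ along each $D_i$. Then
\[ n^\PH(\Omega^1_X(\log D),\rho,\alpha)=\sum_I\Big\langle\prod_{i\in I}(-u_i)\Big\rangle\,\chi(D_I)\in\W(k). \]
\end{theorem}

This is a quadratic counterpart of the formula $(-1)^n\chi^{\mathrm{top}}(X\setminus D)$ for the number of critical points of a likelihood function \cite{CHKS,Huh}.

We use it to count the bitangents of a smooth plane curve of any degree relative to a line $\ell_\infty$, over any field of characteristic $\ne2$ (Theorem \ref{thm:bitangents}). Blomme \cite{Blo} found the real count and asked for an enrichment over other fields. For a smooth quartic $C$, transverse to $\ell_\infty$ and with no point of bitangency on it, the Larson--Vogt types of the $28$ bitangents add up to
\begin{equation}\label{eq:quartic}
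10h+\lra2\big(\lra1+\Tr_{B'}+\tr_{B/k}\lra{-\delta}\big)\in\GW(k).
\end{equation}
Here $h$ is the hyperbolic plane, $B=C\cap\ell_\infty$, and $B'$ is the cubic resolvent of $B$. The value of $\delta$ at $p\in B$ is the discriminant of the two further points in which the tangent at $p$ meets $C$. Over fields other than $\RR$, this count was known when $\ell_\infty$ is itself a bitangent, in a version for the other $27$ \cite{LV}, and could be computed for generic tropically smooth quartics \cite{MPS}.

\subsection{Notation and conventions}
\subsubsection*{Forms} Forms are symmetric bilinear forms on finite-dimensional $k$-vector spaces, and may be degenerate. The Witt ring $\W(k)$ is the quotient of $\GW(k)$ by the metabolic forms. For a form $M$, we write $[M]\in\W(k)$ for the class of $M$ modulo its radical.

\subsubsection*{Complexes and signs} Complexes carry lower indices, $\cE[m]$ is $\cE$ placed in homological degree $m$, and $\HH^i$ is hypercohomology on $X$. Symmetry of a pairing of complexes is meant in the graded sense. The sign of the form on $H^m(X,\cE)$ is fixed by regarding this space as $\HH^0(\cE[m])$, with the pairing of complexes constructed in \S\ref{subsec:proof}. The trace $\HH^0(\omega[n])\to k$ is normalized as in \cite{BW}, so that a simple rational zero has index $\lra{\operatorname{Jac}\sigma}$.

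\section{The Poincar\'e--Hopf formula for weak orientations}

Throughout this section, except in \S\ref{subsec:open}, we keep $X$, $V$, $\rho$ and $\sigma$ as in the opening of the introduction.

\subsection{Local indices}\label{subsec:local}
Let $K=(\wedge^\bullet V^*,\iota)$ be the Koszul complex, and put $\cA=K\otimes L\subset\cA'=K\otimes L'$. The sheaves $\cO_X$ and $\omega$ have no embedded points, and $\cA=\cA'$ generically. Hence the wedge product and $\rho$ define a graded symmetric product
\[ \cA'_j\otimes\cA'_{n-j}\to\omega_\rat,\qquad x\otimes y\mapsto x\cdot y. \]
It takes values in $\omega$ if one argument lies in $\cA$, and it identifies $\cA'_{n-j}$ with $\cA_j^*\otimes\omega$. Since $\cA_j$ is locally free, Serre duality says that the pairings
\begin{equation}\label{eq:serre}
H^i(X,\cA_j)\otimes H^{n-i}(X,\cA'_{n-j})\to k
\end{equation}
are perfect. Since $\iota$ is a derivation and $\wedge^{n+1}V^*=0$, we have
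\begin{equation}\label{eq:leibniz}
\iota x\cdot y+(-1)^jx\cdot\iota y=0\qquad(x\in\cA'_j,\ y\in\cA'_{n+1-j}).
\end{equation}
Thus the product is a symmetric chain map $\cA\otimes\cA\to\omega[n]$, and gives a form on $\HH^0(\cA)$.

The complex $\cA$ is exact off $Z$. So $\HH^0(\cA)$ is the direct sum of the groups with support $\HH^0_Y(\cA)$, where $Y$ runs over the connected components of $Z$. Classes with disjoint supports are orthogonal.

\begin{definition}
The \emph{local index} $\ind_Y\sigma$ is the form on $\HH^0_Y(\cA)$. Thus
\[ n^\PH(V,\rho,\sigma)=\sum_Y[\ind_Y\sigma]=[\HH^0(\cA)]. \]
\end{definition}

At an isolated zero $z$, the section is given by a regular sequence. Near $z$, the complex $\cA$ therefore resolves $L|_Z$, and $(\omega\otimes\det V)|_Z$ is the dualizing sheaf of $Z$. The index is the form
\begin{equation}\label{eq:residue}
(a,b)\mapsto\eta_z(\rho(ab))\quad\text{on } L\otimes\cO_{Z,z},
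\end{equation}
where $\eta_z$ is the trace of the finite scheme $\operatorname{Spec}\cO_{Z,z}$ \cite[Proposition 2.11 and Lemma 2.12]{BW}. It is non-degenerate if $z\notin D$. If moreover $X$ is smooth at $z$, it is the Scheja--Storch form of $\sigma$ in coordinates compatible with $\rho$ \cite[Theorem 2.18 and \S2.4]{BW}. In particular, it equals $\tr_{k(z)/k}\lra{\operatorname{Jac}\sigma(z)}$ if $Z$ is also \'etale at $z$.

\subsection{Filtered complexes with a pairing}

\begin{lemma}\label{lem:linear}
Let $f\colon M'\to M$ be a linear map that preserves forms. If $f(M')^\perp\subset f(M')$, then $[M']=[M]$.
\end{lemma}
\begin{proof}
The kernel of $f$ lies in the radical of $M'$, so we may assume $M'\subset M$. The radical of $M$ lies in $M'$, so we may assume that $M$ is non-degenerate. Then $N=M'^\perp$ is the radical of $M'$, and $\dim M'=\dim M-\dim N$. The diagonal copy of $M'$ in $M\oplus\lra{-1}(M'/N)$ is totally isotropic of half the dimension. So this form is metabolic.
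\end{proof}

Let $\cR$ be a bounded complex of quasi-coherent sheaves that contains $\omega[n]$ as a quasi-isomorphic subcomplex. The trace is then a functional on $\HH^0(\cR)$.

\begin{lemma}\label{lem:filtered}
Let $\cC$ be a bounded complex of coherent sheaves, with a finite decreasing filtration $F^\bullet$ by coherent subcomplexes. Let $\beta\colon\cC\otimes\cC\to\cR$ be a symmetric chain map. Suppose that
\begin{enumerate}
\item $\beta(F^a\otimes F^b)=0$ whenever $a+b>0$, and
\item the pairing $\HH^i(\gr^a)\otimes\HH^{-i}(\gr^{-a})\to k$ is perfect for all $a>0$ and all $i$.
\end{enumerate}
Then $[\HH^0(\cC)]=[\HH^0(\gr^0)]$.
\end{lemma}
\begin{proof}
By (1), the map $\beta$ pairs the two exact sequences
\[ 0\to F^{a+1}\to F^a\to\gr^a\to0,\qquad 0\leftarrow\cC/F^{-a}\leftarrow\cC/F^{1-a}\leftarrow\gr^{-a}\leftarrow0 \]
term by term. Their connecting maps are adjoint up to sign. To see this, compute with the \v Cech complexes of a finite affine cover. Lift cocycles of $\gr^a$ and $\cC/F^{-a}$, with degrees adding up to $-1$, to cochains $x$ of $F^a$ and $y$ of $\cC/F^{1-a}$. If $\partial$ is the total differential, then $\partial x\cup y\pm x\cup\partial y$ is a coboundary of $\cR$, and so has trace zero.

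The five lemma, (2) and descending induction now show that $\HH^i(F^a)\otimes\HH^{-i}(\cC/F^{1-a})\to k$ is perfect for all $a\ge1$. In particular,
\begin{equation}\label{eq:perfect}
\HH^i(F^1)\otimes\HH^{-i}(\cC/F^0)\to k\quad\text{is perfect.}
\end{equation}

The maps $f\colon\HH^0(F^0)\to\HH^0(\cC)$ and $g\colon\HH^0(F^0)\to\HH^0(\gr^0)$ preserve forms. It suffices to check that Lemma \ref{lem:linear} applies to both.

A class orthogonal to the image of $f$ is orthogonal to the image of $\HH^0(F^1)$. By \eqref{eq:perfect} it maps to zero in $\HH^0(\cC/F^0)$, so it lies in the image of $f$.

A class $e$ orthogonal to the image of $g$ is orthogonal to the image of the connecting map $\HH^{-1}(\cC/F^0)\to\HH^0(\gr^0)$, which factors through $g$. By adjointness for $a=0$ and \eqref{eq:perfect}, the image of $e$ in $\HH^1(F^1)$ is zero. So $e$ lies in the image of $g$.
\end{proof}

\subsection{Allowing poles above the middle degree}\label{subsec:proof}
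Define a complex $\cA\subset\cC\subset\cA'$ by
\[ \cC_j=\cA_j\ \ (j<m),\qquad \cC_m=\cA_m+\iota\cA'_{m+1},\qquad \cC_j=\cA'_j\ \ (j>m). \]
We write $\cC_{\le j}$ and $\cA_{\le j}$ for the subcomplexes of terms of degree at most $j$.

\begin{proposition}\label{prop:middle}
For every section $\sigma$, the pairing on $\cA$ extends to a symmetric chain map $\beta\colon\cC\otimes\cC\to\cR$, for a suitable $\cR$, and
\[ [\HH^0(\cC)]=[H^m(X,\cE)]. \]
\end{proposition}
\begin{proof}
\textbf{$n$ is even.} For $x,y\in\cA'_{m+1}$, equation \eqref{eq:leibniz} gives $\iota x\cdot\iota y=\pm x\cdot\iota\iota y=0$. Hence $\cC_m\cdot\cC_m\subset\omega$. In every other pair of complementary degrees, one factor lies in $\cA$. So the product defines $\beta$ with $\cR=\omega[n]$.

Put $F^a=\cC_{\le m-a}$. Condition (1) of Lemma \ref{lem:filtered} holds for degree reasons. For $a>0$ we have $\gr^a=\cA_{m-a}[m-a]$ and $\gr^{-a}=\cA'_{m+a}[m+a]$, so condition (2) is \eqref{eq:serre}. Finally $\gr^0=\cE[m]$, and the lemma gives the claim.

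\textbf{$n$ is odd.} Let $\cR$ be the projection $\pi\colon\omega_\rat\to\omega_\rat/\omega$, placed in degrees $n$ and $n-1$. Define a pairing $\gamma$ on $\cC_m$ by
\[ \gamma(a+\iota x,c)=\pi(x\cdot c)\qquad(a\in\cA_m,\ x\in\cA'_{m+1},\ c\in\cC_m). \]
If $c=a'+\iota y$, then \eqref{eq:leibniz} gives
\[ \pi(x\cdot c)=\pi(x\cdot\iota y)=(-1)^m\pi(\iota x\cdot y)=(-1)^m\pi\big(y\cdot(a+\iota x)\big). \]
Therefore $\gamma$ is well defined and $(-1)^m$-symmetric, and it vanishes if either argument lies in $\cA_m$. It induces the pairing on $\cE$ described in the introduction.

Let $\beta$ be the product in total degree $n$, let it be $\gamma$ on $\cC_m\otimes\cC_m$, and let it be zero elsewhere. It is symmetric. The chain map condition in total degree $n+1$ is \eqref{eq:leibniz}. In total degree $n$ it reads
\[ \pi(x\cdot y)=\beta(\iota x\otimes y)+(-1)^j\beta(x\otimes\iota y)\qquad(x\in\cC_j,\ y\in\cC_{n-j}). \]
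For $j=m+1$ this is the definition of $\gamma$, and for $j=m$ it follows by symmetry. For other $j$, one of $x,y$ lies in $\cA$, and both sides vanish. There is no condition in other degrees.

Put $F^a=\cA_{\le m+1-a}$ for $a>0$ and $F^a=\cC_{\le m-a}$ for $a\le0$. For $a>0$, the complex $F^a\otimes F^{1-a}$ lies in degrees at most $2m$, and its first factor lies in $\cA$. So $\beta$ kills it, which gives (1). For $a>0$ we have $\gr^a=\cA_{m+1-a}[m+1-a]$ and $\gr^{-a}=\cA'_{m+a}[m+a]$. Their pairing lands in $\omega[n]\subset\cR$, so (2) is again \eqref{eq:serre}. Finally $\gr^0=(\cC_m/\cA_m)[m]=\cE[m]$, and Lemma \ref{lem:filtered} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=L'/L$. The quotient $\cC/\cA$ is the complex
\[ K_n\otimes T\to\dots\to K_{m+1}\otimes T\to\iota(K_{m+1}\otimes T). \]
Its homology sheaves $\mathcal H_j$ vanish for $j\le m$. For $j>m$ they are those of $K\otimes T$, and so are supported on $Z\cap D$. This set has dimension at most $m$, so $H^j(X,\mathcal H_j)=0$ for every $j$. The hypercohomology spectral sequence gives $\HH^0(\cC/\cA)=0$.

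Hence $\HH^0(\cA)\to\HH^0(\cC)$ is surjective. It preserves forms, so $[\HH^0(\cA)]=[\HH^0(\cC)]$. Proposition \ref{prop:middle} concludes the proof.
\end{proof}

\begin{remark}
The complex $\cC$ is also exact off $Z$, so $\HH^0(\cC)$ is an orthogonal sum over the components of $Z$. Proposition \ref{prop:middle} is thus a Poincar\'e--Hopf formula for every section. The bound on $\dim(Z\cap D)$ serves only to identify its local terms with those of the Koszul complex.
\end{remark}

\subsection{Sections with no zeros on $D$}

\begin{corollary}\label{cor:boundary}
Suppose that $X$ is Gorenstein and that $\sigma$ has no zero on $D$. Put $Q=V|_D/\cO_D\sigma$.
\begin{enumerate}
\item If $n$ is even, then $\cE$ is the bundle of sections of $\wedge^mV^*\otimes L(D)$ whose restriction to $D$ lies in $\wedge^mQ^*\otimes L(D)$.
\item If $n$ is odd, then $\rho$ induces a relative orientation of $Q$ on $D$, and $n^\PH(V,\rho,\sigma)$ is the Euler number $n^\GS(Q)$ of this oriented bundle.
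\end{enumerate}
\end{corollary}
\begin{proof}
The complex $K|_D$ is exact, and its cycles in degree $j$ are $\wedge^jQ^*$. This proves (1), and shows that $\cE=\wedge^mQ^*\otimes L(D)$ for odd $n$. In that case $\gamma$ takes values in $\omega(D)/\omega$. With the functional induced from $\cR$, this is a dualizing sheaf $\omega_D$ with trace. The isomorphism $\iota\colon\det V^*|_D\to\det Q^*$ sends $x\wedge\iota y$ to $\iota x\wedge\iota y$. So $\gamma$ is the wedge product followed by an isomorphism $\det Q^*\otimes L(D)^{\otimes2}\cong\omega_D$, which is the required orientation.
\end{proof}

Part (2) is an algebraic analog of Morse's index formula on a manifold with boundary \cite{Mor}.

\begin{example}
Let $X=\PP^n$ with $n\ge3$ odd, and let $V=\bigoplus\cO(d_i)$ with $d_i\geq1$ and $\sum(d_i-1)=2e$. This bundle is not relatively orientable. Take for $D$ the hyperplane at infinity, so that $L(D)=\cO(e)$. Let $\sigma$ be a tuple of polynomials whose leading forms $f_i$ have no common zero on $D$. The resolution of $\cE$ by $K_{\le m}(e)|_D$ identifies $H^m(X,\cE)$ with the degree $e$ part of $k[x_1,\dots,x_n]/(f_1,\dots,f_n)$. So the anisotropic part of the sum of the indices has rank at most the middle coefficient of $\prod(1+t+\dots+t^{d_i-1})$. Over $\RR$ this is the bound of \cite{Kho}.
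\end{example}

\subsection{Non-proper schemes}\label{subsec:open}

\begin{proposition}\label{prop:compactify}
Let $U$ be a separated Cohen--Macaulay $k$-scheme of finite type and pure dimension $n$. Let $V$ be a weakly oriented bundle of rank $n$ on $U$, and $\sigma$ a section with finitely many zeros. Then $U$ is a dense open subscheme of a proper Cohen--Macaulay scheme $X$ to which $V$, $L$, $\rho$ and $\sigma$ extend, in such a way that $\sigma$ has no zeros on $X\setminus U$.
\end{proposition}
\begin{proof}
Start with a Nagata compactification $X$ in which $U$ is schematically dense. After blowing up outside $U$, the boundary is the support of an effective Cartier divisor $H$, and $V$ and $L$ extend to vector bundles, by flattening \cite[5.2.2]{RG}. Replacing $V$ by $V(NH)$ for large $N$, we extend $\sigma$. Its zeros in $U$ form a closed subset of $X$, so the remaining zeros form a closed subscheme $Z'$ supported in $H$. Blow up $Z'$, with exceptional divisor $E$, and replace $V$ by $V(-E)$. Now $\sigma$ has no zeros outside $U$.

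By \cite[Theorem 1.6]{Ces}, a scheme of finite type over a field admits a projective birational morphism from a Cohen--Macaulay scheme that is an isomorphism over the Cohen--Macaulay locus. Pull everything back along such a morphism. Finally, $\rho$ extends after replacing $L$ by $L(-NH)$ for large $N$.
\end{proof}

\section{Dependence on the section}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}, under its hypotheses.

\subsection{The differences lie in $J_D$}
We use three facts about Chow--Witt groups.
\begin{enumerate}
\item For a line bundle $M$, the group $\widetilde{\mathrm{CH}}^n(X,M)$ is the cokernel of a map
\[ \partial\colon\bigoplus_{y}K_1^{\mathrm{MW}}(k(y))\to\bigoplus_x\GW(k(x)). \]
Here $y$ runs over generic points of curves, $x$ runs over closed points, and the summands are twisted by $M$ and by determinants of normal spaces. The map $\partial$ lifts the divisor map along the surjections to $k(y)^\times$ and $\mathbb Z$. It is unchanged when $M$ is multiplied by a square \cite{Fas}.
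\item For $M=\omega$, the sum $\deg$ of the transfers to $\GW(k)$ vanishes on the image of $\partial$ \cite{Fas}.
\item A section $\sigma$ with isolated zeros gives a cycle $c_\sigma$, supported on its zeros, that represents the Euler class in $\widetilde{\mathrm{CH}}^n(X,\det V^*)$. Given a relative orientation near a zero, the transfer of its coefficient is the local index \cite[\S\S5.3, 5.4, 7, 8]{BW}.
\end{enumerate}

By (3), we have $c_\sigma-c_{\sigma'}=\partial\xi$ in the twist $\det V^*$. On $X\setminus D$, the map $\rho$ identifies this twist with $\omega$. Define a chain $\xi'$ in the twist $\omega$ as follows. On curves not contained in $D$, it corresponds to $\xi$ under $\rho$. On the finitely many curves in $D$ where $\xi\ne0$, it is any element with the same image in $k(y)^\times$. Elsewhere it is zero.

Then $\partial\xi'=c_\sigma-c_{\sigma'}+w$ with $w$ supported on $D$. By (1), the cycles $\partial\xi$ and $\partial\xi'$ have the same rank at every point. So every coefficient of $w$ has rank zero, and the Witt class of $\deg w$ lies in $J_D$. By (2), we have $\deg c_\sigma-\deg c_{\sigma'}=-\deg w$, as required.

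\subsection{Every generator is a difference}
Fix a closed point $x\in D$ and an ample bundle $\cO(1)$. Choose successively sections $f_i$ of $\cO(d_i)$ with $d_i$ large, for $1\le i\le n-1$, subject to two conditions. Together they generate the maximal ideal of $\cO_{D,x}$. And $f_i$ does not vanish identically on any irreducible component of $\{f_1=\dots=f_{i-1}=0\}$ or of its intersection with $D$. These components have positive dimension. Both conditions can therefore be met by prescribing $f_i$ on a finite subscheme.

The $f_i$ cut out a Gorenstein curve $\Gamma$ such that $\Gamma\cap D$ is finite, and reduced at $x$. For a line bundle $L$, put
\[ N=\omega^{-1}(D)\otimes\cO\Big(-\sum d_i\Big)\otimes L^{\otimes2},\qquad V=\bigoplus_i\cO(d_i)\oplus N. \]
Then $V$ has a weak orientation with degeneracy locus $D$. By adjunction, $N|_\Gamma$ has one with degeneracy locus $\Gamma\cap D$.

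Let $g$ be a section of $N$ that vanishes neither at a point of $\Gamma\cap D$ nor on a whole component of $\Gamma$. By \eqref{eq:residue}, the section $(f_1,\dots,f_{n-1},g)$ of $V$ has the same local indices as $g|_\Gamma$. Apply Corollary \ref{cor:boundary} to $\Gamma$. It expresses the sum of these indices as a sum over the points of $\Gamma\cap D$. Each term depends only on the restriction of $g$ to the corresponding component of $\Gamma\cap D$. After trivializing $L$ and $N$ at $x$, the term at $x$ is $\tr_{k(x)/k}\lra{c/g(x)}$ for a fixed $c\in k(x)^\times$.

For $L$ sufficiently ample, we can prescribe $g$ on $\Gamma\cap D$ and at one further point of each component of $\Gamma$. Choose two sections $g,g'$ as above that agree on $(\Gamma\cap D)\setminus\{x\}$, with $g(x)=c/a$ and $g'(x)=c/b$. The two sums of indices differ by $\tr_{k(x)/k}(\lra a-\lra b)$. This proves Theorem \ref{thm:sharp}. \qed

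\section{Zeros of logarithmic forms}\label{sec:log}

For $V=\Omega^1_X(\log D)$, the residues allow us to extend the pairing to all of $\cA'$. The weight filtration then separates the contributions of the strata.

\begin{proof}[Proof of Theorem \ref{thm:log}]
Here $L=\omega$ and $L'=\omega(D)$. The residues of $\alpha$ are units, so $\alpha$ has no zero on $D$, and $\cA\subset\cA'$ is a quasi-isomorphism.

\textbf{The pairing.} Let $\cR_{n-r}=\bigoplus_{|I|=r}\omega(D)|_{D_I}$, with the alternating sum of the restrictions as differential. This is the standard resolution of $\cO(-D)$, tensored with $\omega(D)$, so it resolves $\omega[n]$.

The residue along $D_i$, divided by $u_i$, is a section $v_i$ of $V^*|_{D_i}$ with $\iota v_i=1$. For $I=\{i_1<\dots<i_r\}$, put $v_I=v_{i_r}\wedge\dots\wedge v_{i_1}$ and $u_I=\prod_{i\in I}u_i$. For $x,y\in\cA'$ of total degree $n-r$, define
\[ \beta(x\otimes y)_I=v_I\wedge x\wedge y\ \in\ (\det V^*\otimes L'^{\otimes2})|_{D_I}=\omega(D)|_{D_I}. \]
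This pairing is symmetric and extends the one on $\cA$. If $w$ has degree $n-r+1$, then $v_I\wedge w=0$, and applying $\iota$ gives
\[ v_I\wedge\iota w=\sum_{a=1}^r(-1)^{a-1}v_{I\setminus i_a}\wedge w. \]
So $\beta$ is a chain map.

\textbf{The filtration.} Contraction identifies $\cA'_{n-p}$ with $\Omega^p_X(\log D)$, and $\iota$ with $\pm\alpha\wedge$. For forms $\xi,\xi'$ of degrees $p,p'$ with $p+p'=n+r$, we have
\begin{equation}\label{eq:res}
\beta(\xi\otimes\xi')_I=\pm u_I^{-1}\res_I\xi\wedge\res_I\xi',
\end{equation}
where $\res_I$ is the iterated residue. The sign depends only on $n$, $r$ and $p$. This is checked on monomials in a local logarithmic frame: both sides vanish unless the two polyvectors use complementary sets of the indices outside $I$.

Let $W_\bullet$ be the weight filtration, by number of logarithmic poles. Recall that $\res_I$ kills $W_{r-1}$, and that the residues give an isomorphism $\gr_r^W\Omega_X^p(\log D)\cong\bigoplus_{|I|=r}\Omega_{D_I}^{p-r}$. Put
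\[ F^a\cA'_{n-p}=W_{2p-n-a}\,\Omega_X^p(\log D). \]
Then $\alpha\wedge F^a\subset F^{a+1}$. Writing $n_I=n-|I|$, we find that $\gr^a$ is the direct sum, with zero differential, of the complexes $\Omega^q_{D_I}[n_I-q]$ with $2q-n_I=a$.

If $\xi\in F^a$ and $\xi'\in F^b$, then \eqref{eq:res} vanishes unless $r\le2p-n-a$ and $r\le2p'-n-b$. Adding these inequalities gives $a+b\le0$, which is condition (1) of Lemma \ref{lem:filtered}. If $a+b=0$, both must be equalities. So the pairing of $\gr^a$ with $\gr^{-a}$ is the orthogonal sum over $I$ of $\pm u_I^{-1}$ times the wedge products $\Omega_{D_I}^q\otimes\Omega_{D_I}^{n_I-q}\to\omega_{D_I}$.

The sheaf $\omega_{D_I}$ is the last term of the subcomplex
\[ \omega(D_{i_1})\to\omega_{D_{i_1}}(D_{i_2})\to\dots\to\omega_{D_I} \]
of $\cR$, which also resolves $\omega[n]$. The boundary map of the residue sequence of a smooth divisor is compatible with traces, up to a sign depending only on the dimension. So the functional induced on $H^{n_I}(D_I,\omega_{D_I})$ is the trace, up to a sign depending only on $n$ and $r$. Condition (2) is now Serre duality on the $D_I$. Lemma \ref{lem:filtered} gives
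\begin{equation}\label{eq:signs}
n^\PH(V,\rho,\alpha)=\sum_{|I|\le n,\ |I|\equiv n\ (2)}\lra{\epsilon_{n,|I|}\,u_I}\,\chi(D_I),
\end{equation}
with signs $\epsilon_{n,r}=\pm1$ that do not depend on $k$, $X$, $D$ or $\alpha$.

\textbf{The signs.} It remains to show that $\epsilon_{n,r}=(-1)^n$, which we do by an example over $\RR$. Let $X=\PP^n$ be the closure of the affine space $x_0+\dots+x_n=1$. Let $D_i=\{x_i=0\}$ for $0\le i\le n$, and let $D_{n+1}$ be the hyperplane at infinity. Take $\alpha=\sum_{i=0}^nu_i\,dx_i/x_i$, so that $u_{n+1}=-(u_0+\dots+u_n)$. The signs $s_i$ of the $u_i$ can form any non-constant vector $s\in\{\pm1\}^{n+2}$.

The only zero of $\alpha$ is $x_i=-u_i/u_{n+1}$. There, the Hessian of $\sum u_i\log|x_i|$ is a positive multiple of $-\sum dx_i^2/u_i$, restricted to $\sum dx_i=0$. For the form $\sum dx_i^2/u_i$, this hyperplane is the orthogonal complement of the vector $(u_0,\dots,u_n)$, whose square is $-u_{n+1}$. So the index has sign $(-1)^{n+1}s_0\cdots s_{n+1}$.

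By Theorem \ref{thm:main} and the topological Poincar\'e--Hopf theorem, $\chi(\PP^{2q})$ has signature $1$. Thus \eqref{eq:signs} says that the function
\[ (-1)^ns_0\cdots s_{n+1}+\sum_{|I|\le n,\ |I|\equiv n\ (2)}\epsilon_{n,|I|}\prod_{i\in I}s_i \]
on $\{\pm1\}^{n+2}$ is supported on the two constant vectors. By Fourier inversion, the coefficient of $\prod_{i\in I}s_i$ in such a function depends only on the parity of $|I|$. Hence every $\epsilon_{n,r}$ equals $(-1)^n$.
\end{proof}

\section{An arithmetic count of the bitangents of a plane curve}

\subsection{Curves of any degree}
Assume that $k$ has characteristic $\neq2$. Let $C\subset\PP^2$ be a smooth curve of degree $d\ge2$ and genus $g$, and let $\ell_\infty$ be a line transverse to $C$. A point $z$ of the smooth surface $S=\Sym^2C$ is a divisor of degree $2$, and spans a line $\ell_z$. We call $z$ a \emph{bitangent} if $\ell_z\cdot C\ge2z$. We assume:
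\begin{itemize}
\item[$(*)$] over $\bar k$, every bitangent $z$ is disjoint from $\ell_\infty$ and from $\ell_z\cdot C-2z$.
\end{itemize}
For quartics the second condition is empty.

Let $z=p_1+p_2$ be a bitangent. Choose affine coordinates $(x,y)$ on $\PP^2\setminus\ell_\infty$, defined over $k(z)$, with $\ell_z=\{y=0\}$. If $p_1\ne p_2$, write $y=\kappa_i(x-x(p_i))^2+\cdots$ on $C$ near $p_i$, and set
\[ \type(z)=\lra{\kappa_1\kappa_2}\in\GW(k(z)). \]
If $p_1=p_2$, set $\type(z)=\lra1$. For real $p_1,p_2$ this is the Fabricius-Bjerre sign used in \cite{Blo}. If $C=\{f=0\}$ is a quartic, then $f(x,0)$ is a constant times a square, and $\kappa_1\kappa_2$ equals $f_y(p_1)f_y(p_2)$ up to a square in $k(z)$. So our type is that of \cite{LV}.

Two finite schemes record the position of $\ell_\infty$. Let $P$ be the scheme of unordered pairs of distinct points of $B=C\cap\ell_\infty$. Let $R$ be the scheme of pairs $(p,r)$ with $p\in B$ and $r\in T_pC\cdot C-2p$. Both are \'etale. For $R$, this is because a multiple point $r$ would give a bitangent $p+r$ meeting $\ell_\infty$.

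\begin{theorem}\label{thm:bitangents}
Under $(*)$, there are finitely many bitangents, their residue fields are separable over $k$, and
\[ \sum_z\tr_{k(z)/k}\type(z)=(g-1)\lra1+\Tr_P-\Tr_R\in\W(k). \]
\end{theorem}

We need a case of the computation of Br\"oring and Viergever \cite{BV}, whose proof is short.

\begin{lemma}\label{lem:sym}
We have $\chi(S)=(1-g)\lra1$ in $\W(k)$.
\end{lemma}
\begin{proof}
For a surface, $\chi$ is the intersection form on $H^1(\Omega^1)$, the sign being fixed by $\PP^2$. For $S$, this space is the invariant part of $H^1(C\times C,\Omega^1)$, with half the intersection form. The sum of the two fiber classes spans an orthogonal summand $\lra1$. Let $a_i$ and $b_j$ be dual bases of $H^0(C,\Omega^1)$ and $H^1(C,\cO)$. The complement has the basis $c_{ij}=a_i\otimes b_j-b_j\otimes a_i$. We have $c_{ij}\cdot c_{ji}=-1$, and all other products vanish. The vectors with $i\ne j$ span hyperbolic planes, and the others give $g\lra{-1}$.
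\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bitangents}]
The map $z\mapsto\ell_z$ from $S$ to the dual plane is \'etale over the point $\ell_\infty$, by transversality, and its fiber there is $P$. So
\[ \theta\colon S\setminus P\to\ell_\infty,\qquad z\mapsto\ell_z\cap\ell_\infty \]
is a pencil with base scheme $P$, along which any two members are smooth and transverse.

We find the critical points of $\theta$ and their Hessian determinants modulo squares. As $S$ is a surface, these classes do not depend on the coordinate on $\ell_\infty$. Write $(x_i,y_i)$ for the two moving points, and put $e_1=x_1+x_2$ and $e_2=x_1x_2$. Dots stand for terms of order at least $3$.

\textbf{$z$ avoids $\ell_\infty$.} Use affine coordinates on $\PP^2\setminus\ell_\infty$ with $\ell_z=\{y=0\}$. Then $\theta=(y_2-y_1)/(x_2-x_1)$ is the slope.

If $z=p_1+p_2$ with $p_1\ne p_2$, then $z$ is critical exactly when $dy_1=dy_2=0$, that is, when it is a bitangent. By $(*)$ we have $\kappa_1\kappa_2\ne0$. Put $\Delta=(x(p_1)-x(p_2))^2\in k(z)^\times$. The Hessian determinant in $x_1,x_2$ is $-4\kappa_1\kappa_2/\Delta$. In the coordinates $e_1,e_2$, which are defined over $k(z)$, it is $-4\kappa_1\kappa_2/\Delta^2$.

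If $z=2p$, put $p$ at the origin and write $y=\sum_{j\ge2}a_jx^j$ on $C$. Then
\[ \theta=a_2e_1+a_3(e_1^2-e_2)+e_2(a_5e_2-2a_4e_1)+\cdots. \]
So $z$ is critical exactly when $a_2=a_3=0$, that is, when it is a bitangent. Then $a_4\ne0$ by $(*)$, and the determinant is $-4a_4^2$.

\textbf{$z=p+r\notin P$ with $p\in\ell_\infty$.} Use an affine chart containing $z$ in which $\ell_\infty=\{x=0\}$ and $\ell_z=\{y=0\}$. Then $\theta=(x_2y_1-x_1y_2)/(x_2-x_1)$.

If $r\ne p$, then $d\theta=dy_1$ at $z$, so $z$ is critical exactly when $(p,r)\in R$. In that case $\ell_z$ is transverse to $C$ at $r$, so $x_1,y_2$ are local coordinates. With $y=\sum_{j\ge2}a_jx^j$ near $p$, we get
\[ \theta=x_1\big(a_2x_1-y_2/x(r)\big)+\cdots. \]
The determinant is $-x(r)^{-2}$.

If $r=p$, then $\theta=-e_2(a_2+a_3e_1-a_4e_2)+\cdots$. So $z$ is critical exactly when $a_2=0$, that is, when $(p,p)\in R$. Then $a_3\ne0$ by $(*)$, and the determinant is $-a_3^2$.

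\textbf{The count.} All critical points are non-degenerate, so they form a finite \'etale scheme. It consists of the bitangents, with Hessian class $\lra{-1}\type(z)$, and of a copy of $R$, with class $\lra{-1}$.

Since $\W(k)\to\W(k(t))$ is injective, we may assume that $k$ is infinite. Choose a coordinate on $\ell_\infty$ for which $0$ and $\infty$ are not critical values. The corresponding members $D_1,D_2$ of the pencil are smooth curves meeting transversally in $P$. The form $\alpha=d\theta/\theta$ has residues $1$ and $-1$ along them. Its zeros are the critical points, and its Jacobian at each is the Hessian determinant divided by $\theta^2$. Theorem \ref{thm:log} gives
\[ -\sum_z\tr_{k(z)/k}\type(z)-\Tr_R=\chi(S)-\Tr_P. \]
We conclude by Lemma \ref{lem:sym}.
\end{proof}

\begin{remark}
The last step could also be carried out with Levine's Riemann--Hurwitz formula \cite{Lev} on the blow-up of $S$ in $P$. Over $\RR$, if $B$ has $a$ real points, the signature of our formula is $\frac12d(d-2)+\frac12a(a-2)-\#R(\RR)$. This is the signed count of \cite{Blo}.
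\end{remark}

\subsection{Quartics}
Let $d=4$. Then $R\to B$ is an \'etale double cover, with discriminant $\delta$. The cubic resolvent $B'$ is the quotient of $P$ by the involution that sends a pair to its complement.

\begin{corollary}
Let $C$ be a smooth quartic and $\ell_\infty$ a transverse line containing no point of bitangency. Then $\sum_z\tr_{k(z)/k}\type(z)\in\GW(k)$ is given by \eqref{eq:quartic}.
\end{corollary}
\begin{proof}
Both sides have rank $28$, so we may work in $\W(k)$. We have $\Tr_R=\lra2(\Tr_B+\tr_{B/k}\lra\delta)$.

The involution splits $\cO(P)$ into two orthogonal eigenspaces. The invariant one carries the form $\lra2\Tr_{B'}$. The map $f\mapsto(\{p,q\}\mapsto f(p)+f(q))$ identifies the functions of trace zero on $B$ with the other one, and multiplies the trace form by $2$. Hence $\Tr_P=\lra2(\Tr_{B'}+\Tr_B-\lra1)$.

Now substitute in Theorem \ref{thm:bitangents}, with $g=3$, and use $2\lra1=2\lra2$.
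\end{proof}

\begin{example}
Over every field of characteristic $\ne2$, the count is thus the sum of $10h$ and a form of rank $8$. Over $\RR$, according as $B$ has $0$, $2$ or $4$ real points, $\Tr_{B'}$ has signature $3$, $1$ or $3$. The signed count then lies in $\{4\}$, $\{0,2,4\}$ or $\{0,2,4,6,8\}$. These are the bounds conjectured in \cite{LV} and proved in \cite{KM}; see also \cite{Blo}.
\end{example}

\end{document}
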